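\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Sym}{Sym}
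\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\gr}{gr}

\title{Bezrukavnikov's equivalence modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a monoidal equivalence between the affine Hecke category of loop-rotation equivariant $\F_p$-sheaves in characteristic $p$ and a subquotient of the category of coherent sheaves on the Steinberg variety of the dual group.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a split connected reductive group and $p$ a prime.
The modulo $p$ Langlands program asks for a description, in terms of the dual group $\hat G$, of the modulo $p$ representations of $G$ over a local field of residue characteristic $p$.
Much of our knowledge of these representations comes from pro-$p$-Iwahori Hecke algebras.
Their simple modules have been classified, and Abe~\cite{Abe} computed the extensions between them.
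These results are formulated with the affine Weyl group, and $\hat G$ plays no role in them.

With coefficients of characteristic zero, $\hat G$ enters through the work of Kazhdan and Lusztig~\cite{KL}.
Bezrukavnikov~\cite{Bez} lifted their isomorphism to a monoidal equivalence between $\ell$-adic sheaves on the affine flag variety of $G$ and coherent sheaves on the Steinberg variety of $\hat G$.
Coefficients of characteristic $\ell\ne p$ are treated in \cite{BR2}.
For coefficients of characteristic $p$, P\'epin and Schmidt~\cite{PS} developed a Kazhdan--Lusztig theory for $\mathrm{GL}_2$, and Cass~\cite{Cas1,Cas2} constructed a Satake category and central sheaves.
In \cite[1.1]{Cas2} he names a modulo $p$ version of Bezrukavnikov's equivalence as the goal of a project with P\'epin and Schmidt.
In this paper we construct such an equivalence.

Let $\Fl = LG/I$ be the affine flag variety over $\overline{\F}_p$ and $X_w\subset\Fl$ the Schubert varieties.
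Let $\cD_G$ be the derived category of constructible \'etale $\F_p$-sheaves on $\Fl$ which are equivariant for $I\rtimes\Gm$, where $\Gm$ acts by loop rotation.
On the dual side we work over $\F_p$.
Let $\tg\to\fg^*$ be the Grothendieck resolution and $\St = \tg\times_{\fg^*}\tg$ (see subsection~\ref{subsec:coherent}).
The monoidal category $\cK = D^b\mathrm{Coh}^{\hat G\times\Gm}(\St)$ acts on $\cM = D^b\mathrm{Coh}^{\hat G\times\Gm}(\tg)$.
Let $\cM^+\subset\cM$ be the thick subcategory generated by the line bundles
\[
\cO(\lambda)\sh{n},\qquad n\ge \ell(t_\lambda) = \sum_{\alpha > 0}\lvert\langle\lambda,\alpha^\vee\rangle\rvert,
\]
and put $\cK^+ = \{F\in\cK\mid F\star\cM^+\subset\cM^+\}$.
Then $\cK^+\sh{1}$ is a two-sided ideal of $\cK^+$.

\begin{thm}\label{thm:main}
Assume that $p\ne 2$ if $G$ has a factor of type $F_4$ and that $p\ne 3$ if $G$ has a factor of type $G_2$.
Then there is a monoidal equivalence
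\[
\Psi\colon \cD_G\xrightarrow{\sim}\cK^+/\cK^+\sh{1}
\]
with the following properties, in which $\lambda$ is a dominant weight of $\hat G$.
\begin{enumerate}
\item The constant sheaf on $X_{t_\lambda}$ is sent to $\cO_\Delta(\lambda)\sh{\ell(t_\lambda)}$.
\item The constant sheaf on the admissible locus $\bigcup_{\nu\in W_0\lambda}X_{t_\nu}$ is sent to $V\otimes\cO_\Delta\sh{\ell(t_\lambda)}$, where $V$ is the Weyl module of highest weight $\lambda$.
\item The functor $\Psi$ lifts to a fully faithful (non-monoidal) functor $\cD_G\to\cK$.
\end{enumerate}
\end{thm}

Up to a shift, the sheaves in (2) are the central sheaves of \cite[Theorem~1.1]{Cas2}.
We also get modulo $p$ versions of the Arkhipov--Bezrukavnikov--Ginzburg equivalence~\cite{ABG} and of the derived Satake equivalence (Corollaries~\ref{cor:ABG} and~\ref{cor:Satake}).

The proof is divided into the following steps.

(1)
We show that a short list of axioms determines a monoidal category (Proposition~\ref{prop:recognition}).
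It is the derived category of representations of the Bruhat poset, with a product induced by the Demazure product.
Thus both sides are much smaller than in the $\ell$-adic theory.

(2)
We check the axioms for $\cD_G$ (Proposition~\ref{prop:constructible}).
Neither Verdier duality nor homotopy invariance is available for $\F_p$-sheaves.
Instead we use the Artin--Schreier sequence and estimate weights in coherent local cohomology.

(3)
The braid group action of Bezrukavnikov--Riche~\cite{BR} gives standard and costandard objects in $\cK$, and a filtration $\cK_{\ge n}$.
By a second weight estimate these two families are orthogonal (Proposition~\ref{prop:orthogonality}).
Using the fiber over a regular nilpotent element, we check the axioms for $\cK_{\ge0}/\cK_{\ge1}$ (Proposition~\ref{prop:coherent}).

(4)
We prove $\cK^+ = \cK_{\ge 0}$ (Proposition~\ref{prop:effective}) and identify the central sheaves.

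The bound $n\ge\ell(t_\lambda)$ comes from the Vinberg monoid of $\hat G$, which was brought into this subject by Zhu~\cite{Zhu} and P\'epin--Schmidt~\cite{PS}.
The category $\cK^+$ is modeled on the anti-effective Tate motives of Cass, van den Hove and Scholbach~\cite{CHS1,CHS2}, and the quotient is an analogue of Voevodsky's zeroth slice.
The orthogonality in (3) is what the equivalences of \cite{Bez,BR2} predict, and on $\tg$ it is familiar from exotic sheaves~\cite{MR}.
We prove it directly, since we need it with gradings and for small $p$.

Theorem~\ref{thm:main} has three limitations.
It concerns the Iwahori--Hecke algebra, which is one direct factor of the pro-$p$-Iwahori Hecke algebra.
It describes the Hecke category, and we do not obtain an embedding of the category of Hecke modules into sheaves on a stack of parameters.
Finally, loop rotation cannot be omitted: without it $\Ext^2(\one,\one)$ is infinite-dimensional already for $G = \Gm$.

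\section{Preliminaries}
\subsection{Notation}
Put $k = \F_p$.
Derived categories are regarded as $k$-linear stable $\infty$-categories, functors between them are exact and $k$-linear, and $\Hom$ is the complex of morphisms.
We write $\thick(\dots)$ for the thick subcategory generated by a family of objects, and `generated' is always meant in this sense.

Fix a maximal torus and a Borel subgroup $\hat T\subset\hat B\subset\hat G$ over $k$.
Let $\Lambda$ be the character lattice of $\hat T$, $\Sigma$ the root system and $W_0$ the Weyl group.
As in \cite{BR}, \emph{the roots of $\hat B$ are negative}.
Let $Q^+$ be the monoid generated by $\Sigma^+$ and $2\rho^\vee$ the sum of the positive coroots.

The group $W = W_0\ltimes\Lambda$ acts on $\Lambda\otimes\mathbb{R}$, and $t_\lambda$ denotes the translation by $\lambda$.
The alcove $A_0 = \{x\mid 0 < \langle x,\alpha^\vee\rangle < 1\ (\alpha\in\Sigma^+)\}$ defines the simple reflections $S_0\subset S_\aff$, the length $\ell$, the Bruhat order and the decomposition $W = W_\aff\rtimes\Omega$.
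A reduced expression has the form $s_1\dotsm s_n\omega$ with $\omega\in\Omega$.
The Demazure product $*$ is the associative product with $s*s = s$ for $s\in S_\aff$ and $x*y = xy$ if $\ell(xy) = \ell(x) + \ell(y)$.
It makes $W$ a partially ordered monoid.
Let $W^{\min}$ be the set of $x\in W$ which are shortest in $xW_0$.

\subsection{Weights}
The following lemma is the standard weight estimate for Cousin complexes~\cite{Kem}.
Let $S$ be a split torus over a field and $\eta$ a cocharacter of $S$.
\begin{lem}\label{lem:weights}
\begin{enumerate}
\item Let $H = S\ltimes U$, where $U$ is smooth, connected and unipotent and $\eta$ is positive on the weights of $\mathrm{Lie}\,U$.
Let $M$ be a bounded below complex of $H$-modules.
If $\eta\le 0$ on the weights of $H^*(M)$, then $R\Gamma(H,M) = M^S$.
\item Let $Y$ be a smooth projective $S$-variety with finitely many $\eta$-fixed points.
Let $y$ be a fixed point with tangent weights $\beta_1,\dots,\beta_n$ and put $Y_y = \{z\mid \lim_{t\to0}\eta(t)z = y\}$.
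Let $L$ be an equivariant line bundle whose fiber at $y$ has weight $\mu$.
Then the weights of $H^*_{Y_y}(Y,L)$ belong to
\[
\mu + \sum_{\langle\beta_i,\eta\rangle<0}\Z_{\ge1}\beta_i - \sum_{\langle\beta_i,\eta\rangle>0}\Z_{\ge0}\beta_i.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1)
We have $R\Gamma(H,M) = R\Gamma(U,M)^S$, and $\eta$ is negative on the weights of the augmentation ideal of $\cO(U)$.
Now use the normalized Hochschild complex.

(2)
By Bia{\l}ynicki-Birula's theorem, $Y_y$ is an affine space with the weights $\beta_i$ such that $\langle\beta_i,\eta\rangle>0$.
The other $\beta_i$ are the weights at $y$ of its normal bundle $\mathcal{N}$.
The local cohomology has an exhaustive filtration with graded pieces $\Gamma(Y_y,L\otimes\det\mathcal{N}\otimes(\Sym^j\mathcal{N}^\vee)^\vee)$, $j\ge0$.
\end{proof}
The cells $Y_y$ can be ordered so that their initial unions are closed.
Hence any weight in the cohomology with supports in a locally closed union of cells occurs for one of these cells.

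\subsection{Constructible sheaves}
Over $\overline{\F}_p$, let $T\subset G$ be a maximal torus, so that $X_*(T) = \Lambda$.
Let $I$ be the Iwahori subgroup attached to $A_0$ and put $J = I\rtimes\Gm$.
The $J$-orbits on $\Fl$ are the cells $X_w^\circ$, $w\in W$, and $X_w$ is the closure of $X_w^\circ$.
On a finite union $X$ of Schubert varieties, $J$ acts through its quotient $J_n$ by the $n$-th congruence subgroup for large $n$.
We define
\[
\cD_G = \varinjlim_{X,n} D^b_c([X/J_n],k).
\]
The usual convolution $\star$ makes $\cD_G$ a monoidal category.
Its construction uses only pull-back, tensor product, proper push-forward and proper base change, so it is valid for $p$-torsion coefficients.

\subsection{Coherent sheaves}\label{subsec:coherent}
Let $\fg$ be the Lie algebra of the simply connected cover $\hat G_{\mathrm{sc}}$ of the derived group of $\hat G$.
Let $\mathfrak{t}\subset\fg$ be the Cartan subalgebra, $e_\alpha,h_\alpha$ a Chevalley basis and $\fn$ the sum of the negative root spaces.
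Put $\fn^\perp = (\fg/\fn)^*$ and
\[
\cB = \hat G/\hat B,\qquad \tg = \hat G\times^{\hat B}\fn^\perp,\qquad \St = \tg\times_{\fg^*}\tg.
\]
The scheme $\St$ has dimension $\dim\fg$, so it is a local complete intersection and agrees with the derived fiber product.
The group $\Gm$ acts so that linear functions on $\fg^*$ have degree $2$, and the generator of $\cO\sh{n}$ has degree $n$.
(Our $\sh{1}$ is $\sh{-1}$ in \cite{BR}.)
The category $\cK$ is monoidal under convolution, with unit $\one = \cO_\Delta$, and it acts on $\cM$.

\subsection{The braid group action}
Let $s = s_\alpha\in S_0$ and let $\cB_s$ be the corresponding partial flag variety.
The $\mathbb{P}^1$-bundle $\tg\times_{\cB_s}\cB$ over $\tg$ meets $\St$ in a divisor.
Over a point $\xi\in\fn^\perp$ and in an affine coordinate $t$ of $\mathbb{P}^1$, its equation is
\begin{equation}\label{eq:divisor}
t\,(\xi(h_\alpha) - t\xi(e_\alpha)) = 0.
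\end{equation}
So it is the sum of the diagonal $\Delta$ and a divisor $Z_s$ of relative degree one, which is a vector bundle over $\cB\times_{\cB_s}\cB$.

The affine braid group has elements $T_w$, $w\in W$, with $T_xT_y = T_{xy}$ if the lengths add.
It contains a copy $\{\theta_\lambda\}$ of $\Lambda$ with $\theta_\lambda = T_{t_\lambda}$ for dominant $\lambda$.
The assumption on $p$ is used only in the following result.
\begin{thm}[{\cite[Theorem~1.3.2, Lemma~1.5.1 and 1.5]{BR}}]
There is a homomorphism from the affine braid group to the group of isomorphism classes of invertible objects of $\cK$ with $T_s\mapsto\cO_{Z_s}\sh{-1}$ and $T_s^{-1}\mapsto\cO_{Z_s}(-\Delta)\sh{-1}$ for $s\in S_0$, and $\theta_\lambda\mapsto\cO_\Delta(\lambda)$.
\end{thm}
In \cite{BR} the relations are proved for $\hat G_{\mathrm{sc}}$, as isomorphisms of kernels on $\tg\times\tg$.
Each relation says that some product is isomorphic to the sheaf $\cO_\Delta$, so it also holds on $\St$.
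The general case follows, since $\cK$ is a direct factor of the category for the product of $\hat G_{\mathrm{sc}}$ and a central torus.
We use the same letters for elements of the braid group and for their images, and we put
\[
N_w = T_w\sh{\ell(w)},\qquad D_w = T_{w^{-1}}^{-1}\sh{\ell(w)}.
\]
For each $s\in S_\aff$ we have $D_s\star N_s\simeq N_s\star D_s\simeq\one\sh{2}$, and there are exact triangles
\begin{equation}\label{eq:triangles}
D_s\to C_s\to\one,\qquad \one\sh{2}\to C_s\to N_s.
\end{equation}
Indeed, for $s\in S_0$ we take $C_s = \cO_{\Delta + Z_s}$ and use \eqref{eq:divisor}.
For the other $s$, the element $T_s$ is conjugate to some $T_{s'}$ with $s'\in S_0$ in the braid group for $\hat G_{\mathrm{sc}}$, and we conjugate the triangles.
(Use a braid relation of length three or, in type $\widetilde{C}_n$ with $n\ge1$, an element of length zero.)
Since $Z_s$ has relative degree one, in $\cM$ we have
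\begin{equation}\label{eq:action on O}
N_s\star\cO\simeq\cO,\qquad D_s\star\cO\simeq\cO\sh{2}\qquad(s\in S_0).
\end{equation}

\section{The category of the Bruhat poset}
\subsection{Partially ordered monoids}
We regard a partially ordered monoid $(P,\le,*)$ as a monoidal category with one arrow $x\to y$ whenever $y\le x$.
Let $\cD(P)$ be its idempotent complete $k$-linear stable envelope, with the Day convolution~\cite[4.8.1]{Lur}.

\begin{lem}\label{lem:rigidity}
Let $\cD$ be a monoidal category generated by objects $N_x$, $x\in P$, with $N_1 = \one$ and $N_x\star N_y\simeq N_{x*y}$.
Let $\gamma\colon\cD\to\Perf(k)$ be a monoidal functor with $\gamma(N_x)\simeq k$.
Assume that $\gamma$ induces $\Hom(N_x,N_y)\simeq k$ if $y\le x$, and that $\Hom(N_x,N_y) = 0$ otherwise.
Then there is a monoidal equivalence $\cD(P)\simeq\cD$ sending $x$ to $N_x$.
\end{lem}
\begin{proof}
Consider the monoidal $\infty$-category of pairs $(N,\varphi)$, where $N$ is isomorphic to some $N_x$ and $\varphi\colon\gamma(N)\simeq k$.
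Its mapping spaces are the fibers of $\mathrm{Map}(N_x,N_y)\to\mathrm{Map}(k,k) = k$ over $1$.
They are contractible if $y\le x$ and empty otherwise, so this category is equivalent to $P$.
A monoidal structure on a poset is determined by the product of objects.
Hence we get a monoidal functor $P\to\cD$.
Its extension to $\cD(P)$ is fully faithful by the assumption on $\Hom$, and its image contains generators of $\cD$.
\end{proof}

\subsection{Axioms}
Let $\cD$ be a monoidal category with objects $D_w,N_w$ for $w\in W$.
We consider the following conditions.
\begin{itemize}
\item[(A1)] We have $D_1 = \one$ and $D_\omega = N_\omega$ for $\omega\in\Omega$. If $\ell(xy) = \ell(x) + \ell(y)$, then $D_x\star D_y\simeq D_{xy}$ and $N_x\star N_y\simeq N_{xy}$.
\item[(A2)] For $s\in S_\aff$ there is an exact triangle $D_s\to N_s\xrightarrow{\varepsilon_s}\one$, and $D_s\star N_s = 0$.
\item[(A3)] The complex $\Hom(D_x,N_y)$ is $k$ if $x = y$ and zero otherwise.
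\item[(A4)] The objects $D_w$ generate $\cD$.
\item[(A5)] There is a monoidal functor $\gamma\colon\cD\to\Perf(k)$ with $\gamma(N_w)\simeq k$ for all $w$.
\end{itemize}
For $F\in\cD$, we call $F_y = \Hom(F,N_y)^\vee$ the \emph{stalk} of $F$ at $y$.
From (A1) and (A2) we get
\begin{equation}\label{eq:descent}
D_x\star N_s = 0,\qquad D_x\star D_s\simeq D_x[-1]\qquad (xs < x).
\end{equation}
In particular, $D_x\star D_y$ is a shift of $D_{x*y}$, and the classes $[D_w]$ satisfy the relations of the Iwahori--Hecke algebra with parameter $q = 0$.

\begin{prop}\label{prop:recognition}
Assume \textup{(A1)--(A5)}.
Then there is a monoidal equivalence $\cD(W)\simeq\cD$ sending $w$ to $N_w$.
The functor $F\mapsto(F_y)_{y\in W}$, with the induced maps $F_x\to F_y$ for $x\le y$, identifies $\cD$ with the bounded derived category of finite-dimensional representations of the poset $W$.
\end{prop}
\begin{proof}
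Let $y < ys$.
The morphisms $\mathrm{id}\star\varepsilon_s\colon F\star N_s\to F$ and $\mathrm{id}\star\varepsilon_s\colon N_{ys}\to N_y$ induce
\begin{equation}\label{eq:stalks}
F_y\longleftarrow (F\star N_s)_y\longrightarrow (F\star N_s)_{ys}.
\end{equation}
We claim that both maps are isomorphisms.
We may assume $F = D_x$.
If $xs<x$, the three terms vanish by \eqref{eq:descent}.
If $xs>x$, the triangle $D_{xs}\to D_x\star N_s\to D_x$ shows that the left map is an isomorphism, and that the three terms are $k$ if $x = y$ and zero otherwise.
Let $\varphi\colon D_y\to N_y$ be non-zero.
The composition of $\varphi\star\mathrm{id}\colon D_y\star N_s\to N_{ys}$ with $N_{ys}\to N_y$ is $\varphi\circ(\mathrm{id}\star\varepsilon_s)$.
This is non-zero since the left map is an isomorphism.
Hence the right map is also an isomorphism.

If $x<xs$, then $y\le xs$ if and only if $\min(y,ys)\le x$.
So by \eqref{eq:stalks} and induction on $\ell(x)$, the complex $\Hom(N_x,N_y)$ is $k$ if $y\le x$ and zero otherwise.
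Since $\gamma(D_s)\otimes\gamma(N_s) = 0$, the map $\gamma(\varepsilon_s)$ is invertible.
If $y\le x$, a reduced expression of $y$ is obtained by deleting letters from one of $x$.
Applying $\varepsilon_s$ to these letters, we get a morphism $N_x\to N_y$ which $\gamma$ sends to an isomorphism.
By (A2) we have $N_s\star N_s\simeq N_s$, hence $N_x\star N_y\simeq N_{x*y}$.
The category generated by the $N_w$ is therefore monoidal.
It contains $D_s$ and $D_\omega$, so it is $\cD$.
Now Lemma~\ref{lem:rigidity} gives the first statement.

The stalks of $N_w$ form the constant representation on the finite set $\{y\mid y\le w\}$.
These representations are the indecomposable injectives.
They have the same morphisms as the $N_w$ and they generate the bounded derived category, which gives the second statement.
\end{proof}

\section{Sheaves on the affine flag variety}
In this section, $D_w$ (resp.\ $N_w$) is the constant sheaf $k$ on $X_w^\circ$ (resp.\ $X_w$), extended by zero to $\Fl$.

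\begin{prop}\label{prop:constructible}
The category $\cD_G$ satisfies \textup{(A1)--(A5)}, and $F_y$ is the usual stalk of $F$ at the point $y\in\Fl$.
\end{prop}
\begin{proof}
The formula for $D_x\star D_y$ follows from the Bruhat decomposition.
Let $\pi_s$ be the $\mathbb{P}^1$-bundle from $\Fl$ to the partial flag variety attached to $s$.
Then $F\star N_s\simeq\pi_s^*\pi_{s*}F$.
The fibers of $X_x\to\pi_s(X_x)$ are points and projective lines, and $R\Gamma(\mathbb{P}^1,k) = k$.
Hence $N_x\star N_s\simeq N_{x*s}$, and (A1) follows (compare \cite{Cas1}).
Since $R\Gamma_c(\mathbb{A}^1,k) = 0$, we have (A2).
The stabilizers in $J_n$ are connected, which gives (A4).

We prove (A3).
Let $m\colon Y\to X_y$ be a Bott--Samelson resolution and take $n$ such that $J$ acts on $Y$ through $J_n$.
By (A1) we have $N_y\simeq m_*k$.
So $\Hom(D_x,N_y)$, computed at level $n$, is the cohomology of $[Y/J_n]$ with coefficients in $k$ and supports in $Z = m^{-1}(X_x^\circ)$.
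By the Artin--Schreier sequence, this is the fiber of $\mathrm{Frob} - 1$ on
\begin{equation}\label{eq:coherent cohomology}
R\Gamma(J_n,R\Gamma_Z(Y,\cO)).
\end{equation}
Put $S = T\times\Gm$.
Thanks to loop rotation, there is a cocharacter $\eta$ of $S$ which is positive on all weights of the unipotent radical of $J_n$.
It has finitely many fixed points on $Y$, and $X_x^\circ$ is the attracting set of $x$.
Hence $Z$ is a union of attracting cells.

If $x\ne y$, these cells have positive codimension.
By Lemma~\ref{lem:weights}, $\eta$ is negative on all weights of $H^*_Z(Y,\cO)$, and \eqref{eq:coherent cohomology} is zero.
If $x = y$, then $Z$ is the open cell and \eqref{eq:coherent cohomology} is $\cO(Z)^S = \overline{\F}_p$.
The fiber of $\mathrm{Frob} - 1$ on it is $k$.
We get (A3).

In particular $\varinjlim_n D^b_c(BJ_n,k) = \Perf(k)$.
The action of $\cD_G$ on this category by correspondences gives a monoidal functor $\gamma(F) = R\Gamma(\Fl,F)$.
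We have $\gamma(N_s) = \gamma(N_\omega) = k$, hence (A5).
Finally, restriction to the point $y$ gives a map from $\Hom(F,N_y)$ to the dual of the usual stalk.
It is an isomorphism for $F = D_x$, hence for all $F$.
\end{proof}

\section{Sheaves on the Steinberg variety}
From now on $D_w$ and $N_w$ are again the objects of $\cK$.

\subsection{A filtration}
Put
\[
\cK_{\ge n} = \thick(D_w\sh{j}\mid w\in W,\ j\ge n),\qquad \cK_n = \thick(D_w\sh{n}\mid w\in W).
\]
By a \emph{walk} for $w$ we mean an object $F_1\star\dots\star F_n\star D_\omega$, where $w = s_1\dotsm s_n\omega$ is a reduced expression and $F_i\in\{D_{s_i},N_{s_i}\}$.
For example, $D_w$ and $N_w$ are walks.

\begin{lem}\label{lem:walks}
We have $\cK_{\ge m}\star\cK_{\ge n}\subset\cK_{\ge m+n}$.
If $F_w$ is a walk for each $w\in W$, then the objects $F_w\sh{j}$ with $j\ge0$ generate $\cK_{\ge0}$.
\end{lem}
\begin{proof}
Put $\cK^{(n)} = \thick(D_y\sh{j}\mid \ell(y)\le n,\ j\ge0)$.
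By \eqref{eq:triangles}, $D_s$ and $N_s$ are isomorphic modulo $\thick(\one,\one\sh{2})$.
We have $D_y\star D_s\simeq D_{ys}$ if $ys>y$ and $D_y\star N_s\simeq D_{ys}\sh{2}$ if $ys<y$.
Hence right convolution with $D_s$ or $N_s$ sends $\cK^{(n)}$ to $\cK^{(n+1)}$.
This gives the first statement.
It also shows that a walk for $w$ is isomorphic to $D_w$ modulo $\cK^{(\ell(w)-1)}$, and the second statement follows by induction on the length.
\end{proof}
In the same way, $\thick(N_v\sh{j}\mid v\in W_0,\ j\in\Z)$ is monoidal and contains $D_s$ for $s\in S_0$.
Hence it contains the image of the finite braid group.

For $w = t_\lambda v$ with $v\in W_0$, put $E_w = \theta_\lambda\star T_{v^{-1}}^{-1}\sh{\ell(w)}$.
This object lifts an element of an alcove walk basis~\cite[Section~5]{Vig}, and it is a walk for $w$.
Indeed, let $w = s_1\dotsm s_n\omega$ be reduced and take a dominant $\mu$ such that $\mu+\lambda$ is regular dominant.
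Then $\ell(t_{\mu+\lambda}v) = \ell(t_{\mu+\lambda}) - \ell(v)$, so $T_{t_\mu w} = \theta_{\mu+\lambda}T_{v^{-1}}^{-1}$.
On the other hand $T_{t_\mu w} = \theta_\mu T_{s_1}^{\pm1}\dotsm T_{s_n}^{\pm1}T_\omega$, since $T_{xs} = T_xT_s^{\pm1}$ for any $x$ and $s$.

\begin{lem}\label{lem:M plus}
We have $\cM^+ = \thick(\cK_{\ge0}\star\cO)$. In particular, $\cK_{\ge0}\subset\cK^+$.
\end{lem}
\begin{proof}
By \eqref{eq:action on O}, $E_{t_\lambda v}\star\cO\simeq\cO(\lambda)\sh{\ell(t_\lambda v) + \ell(v)}$.
The shift is at least $\ell(t_\lambda)$, with equality if $v = 1$.
Now apply Lemma~\ref{lem:walks}.
\end{proof}

\subsection{Orthogonality}
Let $R_n$ be the part of degree $n$ of $\Sym(\mathfrak{t})$, where $\mathfrak{t}$ has degree $2$.
So $R_0 = k$ and $R_n = 0$ for $n<0$.
The aim of this subsection is the following proposition.

\begin{prop}\label{prop:orthogonality}
The complex $\Hom(D_x\sh{i},N_y\sh{j})$ is $R_{i-j}$, placed in cohomological degree zero, if $x = y$.
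It is zero if $x\ne y$.
The same holds for $\Hom(D_x\star\cO\sh{i},N_y\star\cO\sh{j})$ if $x,y\in W^{\min}$.
\end{prop}

We first describe $N_v$ for $v\in W_0$.
Taking the fiber over the base point $e$ of the first factor $\cB$, we regard the objects of $\cK$ as $\hat B\times\Gm$-equivariant complexes on
\[
\St_e = \{(\xi,g\hat B)\in\fn^\perp\times\cB\mid \xi(g\fn) = 0\}.
\]
Let $v = s_1\dotsm s_n$ be reduced, with $s_i = s_{\alpha_i}$, and let $m\colon Y\to\cB$ be the Bott--Samelson variety.
By base change, $N_v$ is the direct image of the structure sheaf of the derived subscheme of $\fn^\perp\times Y$ obtained by pulling back $Z_{s_1},\dots,Z_{s_n}$ successively.
The ideal of $Z_{s_i}$ comes from a line bundle $L_i$ on $Y$.
Hence, as a complex on $\fn^\perp\times\cB$ and up to gradings, $N_v$ has a finite filtration with graded pieces
\begin{equation}\label{eq:Koszul}
\cO_{\fn^\perp}\boxtimes m_*\Bigl(\bigotimes_{i\in K}L_i\Bigr)[\#K],\qquad K\subset\{1,\dots,n\}.
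\end{equation}
The $\hat T$-fixed points of $Y$ are the sequences $(u_0 = 1,u_1,\dots,u_n)$ with $u_i\in\{u_{i-1},u_{i-1}s_i\}$.
The tangent weights at such a point are $\beta_i = u_i(\alpha_i)$.
By \eqref{eq:divisor}, the fiber of $L_i$ has weight $0$ if $u_i = u_{i-1}$ and weight $-\beta_i$ otherwise.

\begin{lem}\label{lem:vanishing}
Let $v\in W_0$ and let $\lambda$ be dominant.
Then $\Hom(\one\sh{j},N_v\star\theta_\lambda)$ is $R_j$ if $(v,\lambda) = (1,0)$ and zero otherwise.
\end{lem}
\begin{proof}
Let $\Gamma_e$ denote local cohomology along $\fn^\perp\times\{e\}$.
We apply Lemma~\ref{lem:weights} with $\eta = -2\rho^\vee$.
The attracting set of $e\in\cB$ is $\{e\}$, so $m^{-1}(e)$ is the union of the cells with $u_n = 1$.
The weights of $\cO(\fn^\perp)$ lie in $Q^+$.
Hence the contribution of such a cell to the local cohomology of \eqref{eq:Koszul} has weights in
\[
\sum_{\beta_i>0}\beta_i - \sum_{i\in K,\ u_i\ne u_{i-1}}\beta_i + Q^+\ \subset\ \sum_{\beta_i>0,\ u_i = u_{i-1}}\beta_i + Q^+.
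\]
If $v\ne1$, then $u_i = u_{i-1}$ for some $i$, since $u_n\ne v$.
For the smallest such $i$ we have $\beta_i = s_1\dotsm s_{i-1}(\alpha_i)>0$.
Therefore, for $F = N_v\star\theta_\lambda$, the weights of $R\Gamma_e(F)$ lie in $\lambda + Q^+$, and they are different from $\lambda$ if $v\ne1$.

Let $x_\beta$, $\beta\in\Sigma^+$, be the coordinates on the open cell of $\cB$ centered at $e$.
Over this cell, $\St_e$ is defined by the regular sequence $f_\beta = \xi(ge_{-\beta})$, $\beta\in\Sigma^+$, which lies in the ideal generated by the $x_\beta$.
Both $x_\beta$ and $f_\beta$ have weight $-\beta$.
The Tate resolution of $\one$ has an exterior generator for each $x_\beta$ and a divided power generator for each $f_\beta$.
It is a $\hat T$-equivariant free resolution, and its basis elements other than $1$ have weights in $-Q^+\setminus\{0\}$.
So the weights of the non-equivariant groups $\Ext^*(\one,F) = \Ext^*(\one,R\Gamma_eF)$ also lie in $\lambda + Q^+$, and are different from $\lambda$ if $v\ne1$.

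Since $\lambda$ is dominant, $\eta\le0$ on these weights, and the weight zero occurs only if $(v,\lambda) = (1,0)$.
In that case the zero weight space is $\cO(\fn^\perp)^{\hat T} = \Sym(\mathfrak{t})$.
We conclude by Lemma~\ref{lem:weights}~(1) for $H = \hat B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:orthogonality}]
We use induction on $\ell(x)$.
If $\ell(x) = 0$, we may assume $x = 1$.
Take the dominant $\lambda$ with $y\in W_0t_\lambda W_0$.
If $\lambda = 0$, we apply Lemma~\ref{lem:vanishing}.
If $\lambda\ne0$, write $T_y = b\theta_\lambda b'$ with $b,b'$ in the finite braid group.
Conjugating by $b'$, we get $\Hom(\one\sh{j},T_y)\simeq\Hom(\one\sh{j},b'b\star\theta_\lambda)$.
This is zero by Lemma~\ref{lem:vanishing}, since $b'b\in\thick(N_v\sh{n}\mid v\in W_0,\ n\in\Z)$.

Now let $sx<x$.
Convolution with $N_s$ gives
\[
\Hom(D_x\sh{i},N_y\sh{j})\simeq\Hom(D_{sx}\sh{i+2},N_s\star N_y\sh{j}).
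\]
If $sy>y$, then $x\ne y$ and $N_s\star N_y = N_{sy}$, so this is zero.
If $sy<y$, then by \eqref{eq:triangles} the object $N_s\star N_s\star N_{sy}$ is isomorphic to $N_s\star D_s\star N_{sy} = N_{sy}\sh{2}$ modulo $\thick(N_y,N_y\sh{2})$.
Since $sx\ne y$, the latter objects do not contribute.
We get $\Hom(D_{sx}\sh{i},N_{sy}\sh{j})$, as required.

The proof for $\cM$ follows the same lines.
By \eqref{eq:action on O}, the finite braid group fixes $\cO$ up to grading.
So the case $x = 1$ follows from Lemma~\ref{lem:weights}~(1) for the $\hat B$-module $\cO(\fn^\perp)\otimes\lambda$.
In the inductive step $sx\in W^{\min}$, and there is one new case, namely $sy\notin W^{\min}$.
Then $sy = ys'>y$ with $s'\in S_0$, so $x\ne y$ and $N_s\star N_y\star\cO\simeq N_y\star\cO$.
Since $x\in W^{\min}$, we have $sx\ne y$, and we get zero.
\end{proof}

\subsection{The semiorthogonal decomposition}
\begin{lem}
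We have $\cK = \bigcup_n\cK_{\ge n}$.
\end{lem}
\begin{proof}
The part of $\St_e$ over the Schubert cell of $v\in W_0$ is the homogeneous vector bundle with fiber $\fn^\perp\cap v\fn^\perp$.
The complex $N_v$ is supported over the closure of this cell.
Over the point $v$ its $n$ equations are $\xi(e_\beta) = 0$ for the distinct roots $\beta = s_1\dotsm s_{i-1}(\alpha_i)$.
So over the cell it is the structure sheaf of this vector bundle.
A graded equivariant module over $\cO(\fn^\perp\cap v\fn^\perp)$ has a finite resolution by equivariant free modules.
These are filtered by modules of rank one, because the stabilizer of $v$ in $\hat B$ is split solvable.
By induction on the support, the objects $N_v\star\theta_\lambda\sh{j}$ generate $\cK$.
They belong to $\bigcup_n\cK_{\ge n}$ by Lemma~\ref{lem:walks}.
\end{proof}

The category $\cK_{\ge n+1}$ is generated by the $N_y\sh{j}$ with $j>n$.
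Hence $\Hom(\cK_n,\cK_{\ge n+1}) = 0$ by Proposition~\ref{prop:orthogonality}.
So the $\cK_n$ form a semiorthogonal decomposition of $\cK$, and we denote the projections by $\gr_n\colon\cK\to\cK_n$.
Put
\[
\overline{\cK} = \cK_{\ge0}/\cK_{\ge1},\qquad \overline{\cM} = \cM^+/\cM^+\sh{1}.
\]
Then $\overline{\cK}$ is monoidal and acts on $\overline{\cM}$.
The functor $\cK_0\to\overline{\cK}$ is an equivalence, and morphisms out of $D_x$ do not change when we pass to $\overline{\cK}$.
Similarly $\Hom(D_x\star\cO,\cM^+\sh{1}) = 0$ for $x\in W^{\min}$, while $D_x\star\cO\in\cM^+\sh{2}$ for $x\notin W^{\min}$.
Hence, for $x\in W$ and $y\in W^{\min}$,
\begin{equation}\label{eq:orthogonality in M}
\Hom_{\overline{\cM}}(D_x\star\cO,N_y\star\cO) = \begin{cases}k & (x = y),\\ 0 & (x\ne y).\end{cases}
\end{equation}

\subsection{The fiber over a regular nilpotent element}
\begin{prop}\label{prop:coherent}
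The category $\overline{\cK}$ satisfies \textup{(A1)--(A5)}.
\end{prop}
\begin{proof}
The conditions (A1) and (A4) hold by construction.
Since $\one\sh{2}$ vanishes in $\overline{\cK}$, \eqref{eq:triangles} gives (A2).
Proposition~\ref{prop:orthogonality} gives (A3).

For (A5) we use a simple form of Kostant--Whittaker reduction.
Define $\xi_0\in\fg^*$ to be $1$ on $e_\alpha$ for simple $\alpha$, and zero on $\mathfrak{t}$ and on the other root spaces.
It is fixed by the cocharacter $\sigma = (-2\rho^\vee,1)$ of $\hat G\times\Gm$.
Any $\hat B$-conjugate of $\xi_0$ is non-zero on each simple root space, so it vanishes on $v\fn$ only if $v = 1$.
Hence the derived fiber of $\tg$ over $\xi_0$ is supported at $e$.
Its ring of functions $A$ is the Koszul complex of $k[x_\beta]$ on the elements $f_\beta(\xi_0,\cdot)$.
The $\sigma$-degrees of $x_\beta$ and $f_\beta$ are $\langle\beta,2\rho^\vee\rangle$ and $\langle\beta,2\rho^\vee\rangle + 2$.
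So $A$ is non-negatively graded and $A_0 = k$.
Put $\cA_{\ge n} = \thick(A\sh{j}\mid j\ge n)$ in the category of graded $A$-modules.
Then $\cA_{\ge0}/\cA_{\ge1}\simeq\thick(A)\simeq\Perf(k)$.

By base change, $\cK$ acts on graded $A$-modules, compatibly with restriction from $\cM$.
The restriction of $\cO(\lambda)\sh{n}$ is $A\sh{n - \langle\lambda,2\rho^\vee\rangle}$.
Hence the image of $\cM^+$ generates $\cA_{\ge0}$, and $\cK_{\ge m}\star\cA_{\ge n}\subset\cA_{\ge m+n}$ by Lemma~\ref{lem:M plus}.
So $\overline{\cK}$ acts on $\Perf(k)$.
This is a monoidal functor $\gamma\colon\overline{\cK}\to\Perf(k)$, and
\begin{equation}\label{eq:gamma}
\gamma(E_{t_\lambda}) = \begin{cases}k & (\text{$\lambda$ is dominant}),\\ 0 & (\text{otherwise}).\end{cases}
\end{equation}
For dominant $\lambda$ we have $E_{t_\lambda} = N_{t_\lambda}$.
If $\lambda$ is also regular and lies in the root lattice, each $s\in S_\aff$ occurs in a reduced expression of $t_\lambda$.
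So $\gamma(N_s)$ is invertible, and $N_s\star N_s\simeq N_s$ implies $\gamma(N_s)\simeq k$.
Each coset $W_\aff\omega$ contains a dominant translation, hence $\gamma(N_\omega)\simeq k$.
\end{proof}

\subsection{Identification of $\cK^+$}
\begin{prop}\label{prop:effective}
We have $\cK^+ = \cK_{\ge0}$.
\end{prop}
\begin{proof}
One inclusion is Lemma~\ref{lem:M plus}.
Assume that $F'\in\cK^+$ is not in $\cK_{\ge0}$.
Let $n<0$ be minimal with $\gr_nF'\ne0$ and put $F = F'\sh{-n}$.
Then $F$ is non-zero in $\overline{\cK}$ and acts by zero on $\overline{\cM}$.
Take $x$ of maximal length with $F_x\ne0$.

There exists $u\in W$ with $\ell(xu) = \ell(x) + \ell(u)$ and $xu\in W^{\min}$.
To see this, fix $a\in x^{-1}A_0$.
The points $z$ such that the open segment $(a,z)$ meets $A_0$ include a translate of an open cone, so we can take such a point $z$ in $\Lambda$.
Choose $u$ such that $u(0) = z$ and $uA_0$ contains the points of the segment close to $z$.
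The segment crosses each wall at most once, so the lengths add.
It crosses no wall through $z$, so $xu\in W^{\min}$.

By Proposition~\ref{prop:recognition}, $F$ has a finite filtration in $\overline{\cK}$ with graded pieces $F_y\otimes D_y$.
The object $D_y\star D_u$ is a shift of $D_{y*u}$.
If $\ell(y)\le\ell(x)$, then $y*u = xu$ only for $y = x$.
Therefore \eqref{eq:orthogonality in M} gives
\[
\Hom_{\overline{\cM}}(F\star D_u\star\cO,N_{xu}\star\cO)\simeq F_x^\vee\ne0,
\]
which is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Propositions~\ref{prop:recognition}, \ref{prop:constructible}, \ref{prop:coherent} and~\ref{prop:effective}, we have monoidal equivalences
\[
\cD_G\simeq\cD(W)\simeq\overline{\cK} = \cK^+/\cK^+\sh{1}.
\]
Let $\Psi$ be their composition.
It matches the objects $N_w$, hence the stalks and the objects $D_w$.
This gives (1), and (3) follows from $\overline{\cK}\simeq\cK_0$.

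It remains to prove (2).
We transport the standard $t$-structure of $\cD_G$ to $\overline{\cK}\simeq\cK_0$.
First we claim that
\begin{equation}\label{eq:upper bound}
\gr_0(N_x\star D_y\sh{n}),\ \gr_0(D_y\star N_x\sh{n})\in\overline{\cK}^{\le0}\qquad(x,y\in W,\ n\in\Z).
\end{equation}
Indeed, $N_s\star D_y$ is $D_{sy}\sh{2}$ if $sy<y$.
If $sy>y$, it is an iterated extension of $D_{sy}$, $D_y$ and $D_y\sh{2}[1]$ by \eqref{eq:triangles}.
So $N_x\star D_y$ is an iterated extension of objects $D_z\sh{j}[i]$ with $i\ge0$.
The same holds for $D_y\star N_x$, and the claim follows.

For $\nu\in\Lambda$, take a regular dominant $\mu$ such that $\mu+\nu$ is dominant.
Up to grading, $\theta_\nu$ is both $N_{t_{\mu+\nu}}\star D_{t_{-\mu}}$ and $D_{t_{-\mu}}\star N_{t_{\mu+\nu}}$.
Hence $E_{t_\nu}\in\overline{\cK}^{\le0}$.
Since $E_{t_\nu}$ is a walk, it is a convolution of sheaves on $\Fl$, so it also lies in $\overline{\cK}^{\ge0}$.
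Thus it is a sheaf supported on $X_{t_\nu}$ with stalk $k$ at $t_\nu$.

Put $F = V\otimes\cO_\Delta\sh{\ell(t_\lambda)}$.
It is filtered by the objects $E_{t_\nu}\sh{\ell(t_\lambda) - \ell(t_\nu)}$, where $\nu$ runs over the weights of $V$.
The shift is positive unless $\nu\in W_0\lambda$.
So $F\in\cK_{\ge0}$, and in $\overline{\cK}$ it is a sheaf filtered by the $E_{t_\nu}$ with $\nu\in W_0\lambda$.
Its support is contained in the admissible locus and contains each such $t_\nu$.
Let $\omega\in\Omega$ be the smallest element of $W_\aff t_\lambda$.
Since $\gamma(D_w) = 0$ for $\ell(w)>0$, \eqref{eq:gamma} gives $F_\omega\simeq\gamma(F)\simeq k$.

For $s\in S_\aff$ we have $F\star D_s\simeq V\otimes D_s\sh{\ell(t_\lambda)}\simeq D_s\star F$.
If $s\in S_0$ then $t_{-\mu}s>t_{-\mu}$, and otherwise $st_{-\mu}>t_{-\mu}$.
So \eqref{eq:upper bound} applies to all $\theta_\nu\star D_s$ in the first case and to all $D_s\star\theta_\nu$ in the second.
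Hence $F\star D_s\in\overline{\cK}^{\le0}$.
For $y<ys$, the stalk of $F\star D_s$ at $ys$ is the fiber of $F_y\to F_{ys}$ by \eqref{eq:stalks}.
So this map is surjective.
Therefore $F_\omega\to F_y$ is surjective for all $y\ge\omega$, and $F$ is the constant sheaf on a closed union of cells.
By the description of its support, this union is the admissible locus.
\qed

\section{Applications}
\subsection{Extensions between simple perverse sheaves}
By \cite[Theorem~1.5]{Cas1}, the simple $I$-equivariant perverse $\F_p$-sheaves on $\Fl$ are $\mathrm{IC}_w = N_w[\ell(w)]$.
Propositions~\ref{prop:recognition} and~\ref{prop:constructible} give the following formula, for every $p$.
\begin{cor}
The group $\Ext^i_{\cD_G}(\mathrm{IC}_x,\mathrm{IC}_y)$ is $\F_p$ if $y\le x$ and $i = \ell(x) - \ell(y)$, and it is zero otherwise.
\end{cor}

\subsection{The affine Grassmannian}
Let $\Gr = LG/L^+G$.
We define its equivariant derived categories in the same way as $\cD_G$.

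\begin{cor}\label{cor:ABG}
Under the assumption of Theorem~\ref{thm:main}, there is an equivalence $D^b_{I\rtimes\Gm}(\Gr,\F_p)\simeq\cM^+/\cM^+\sh{1}$ of module categories over $\cD_G$.
\end{cor}
\begin{proof}
Let $w_0\in W_0$ be the longest element.
Since $R\Gamma(X_{w_0},k) = k$, pull-back identifies the left hand side with $\thick(\cD_G\star N_{w_0})$.
This category is generated by the objects $D_x\star N_{w_0}$ with $x\in W^{\min}$, and also by the $N_{yw_0}$ with $y\in W^{\min}$.
The stalk of $D_x\star N_{w_0}$ at $yw_0$ is $k$ if $x = y$ and zero otherwise.

The functor $F\mapsto\Psi(F)\star\cO$ sends these objects to the generators $D_x\star\cO$ and $N_y\star\cO$ of $\overline{\cM}$.
By \eqref{eq:orthogonality in M}, it is enough to show that a non-zero $\varphi\colon D_x\to N_x$ satisfies $\varphi\star\cO\ne0$.
The cone of $\varphi$ lies in $\thick(D_z\mid z<x)$.
So by \eqref{eq:orthogonality in M} again, composition with $\varphi\star\cO$ is an isomorphism onto $\Hom(D_x\star\cO,N_x\star\cO) = k$.
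\end{proof}

Let $\mathfrak{a}$ be the representation of $\hat T$ whose weights are the negative simple roots.

\begin{cor}\label{cor:Satake}
For every $p$, the category $D^b_{L^+G\rtimes\Gm}(\Gr,\F_p)$ is monoidally equivalent to the subcategory of $\Perf([\mathfrak{a}/\hat T])$ generated by the $\cO(\lambda)$ with $\lambda$ dominant.
The constant sheaf $S_\lambda$ on the Schubert variety $\Gr_{\le\lambda}$ corresponds to $\cO(\lambda)$.
\end{cor}
\begin{proof}
The pull-back to $\cD_G$ is along two flag variety bundles, so it is fully faithful.
It sends $S_\lambda$ to $N_{w_0t_\lambda}$.
Hence $\Hom(S_\lambda,S_\mu)$ is $k$, spanned by the restriction map, if $\lambda - \mu\in Q^+$, and it is zero otherwise.
The $S_\lambda$ generate the category, and $S_\lambda\star S_\mu\simeq S_{\lambda+\mu}$ by \cite{Cas1}.
As in the proof of Proposition~\ref{prop:constructible}, $R\Gamma(\Gr,-)$ is a monoidal functor to $\Perf(k)$.
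So Lemma~\ref{lem:rigidity} applies, with $P$ the monoid of dominant weights.
It also applies to the line bundles $\cO(\lambda)$, with the fiber at $(1,\dots,1)\in\mathfrak{a}$ as $\gamma$.
\end{proof}

\subsection{Example: $G = \mathrm{PGL}_2$}
Here $\hat G = \mathrm{SL}_2$ and $\Lambda = \Z$.
The admissible locus for $\lambda = 1$ consists of the projective lines $X_{t_1}$ and $X_{t_{-1}}$, which meet in one point.
Restriction to the first line gives an exact sequence
\[
0\to D_{t_{-1}}\to k_{X_{t_1}\cup X_{t_{-1}}}\to N_{t_1}\to0.
\]
The equivalence $\Psi$ sends it to the Euler sequence
\[
0\to\cO_\Delta(-1)\sh{1}\to k^2\otimes\cO_\Delta\sh{1}\to\cO_\Delta(1)\sh{1}\to0.
\]

\begin{thebibliography}{CHS24}
\bibitem[Abe17]{Abe}
N.~Abe, \emph{Extension between simple modules of pro-$p$-Iwahori Hecke algebras}, arXiv preprint (2017).

\bibitem[ABG04]{ABG}
S.~Arkhipov, R.~Bezrukavnikov, and V.~Ginzburg, \emph{Quantum groups, the loop Grassmannian, and the Springer resolution}, J. Amer. Math. Soc. \textbf{17} (2004), 595--678.

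\bibitem[Bez16]{Bez}
R.~Bezrukavnikov, \emph{On two geometric realizations of an affine Hecke algebra}, Publ. Math. IH\'ES \textbf{123} (2016), 1--67.

\bibitem[BR12]{BR}
R.~Bezrukavnikov and S.~Riche, \emph{Affine braid group actions on derived categories of Springer resolutions}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012), 535--599, arXiv:1101.3702.

\bibitem[BR24]{BR2}
R.~Bezrukavnikov and S.~Riche, \emph{On two modular geometric realizations of an affine Hecke algebra}, preprint (2024).

\bibitem[Cas21]{Cas2}
R.~Cass, \emph{Central elements in affine mod $p$ Hecke algebras via perverse $\F_p$-sheaves}, Compos. Math. \textbf{157} (2021), arXiv:2004.00189.

\bibitem[Cas22]{Cas1}
R.~Cass, \emph{Perverse $\F_p$-sheaves on the affine Grassmannian}, J. Reine Angew. Math. \textbf{785} (2022), arXiv:1910.03377.

\bibitem[CHS22]{CHS1}
R.~Cass, T.~van den Hove, and J.~Scholbach, \emph{The geometric Satake equivalence for integral motives}, arXiv:2211.04832.

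\bibitem[CHS24]{CHS2}
R.~Cass, T.~van den Hove, and J.~Scholbach, \emph{Central motives on parahoric flag varieties}, arXiv:2403.11007.

\bibitem[KL87]{KL}
D.~Kazhdan and G.~Lusztig, \emph{Proof of the Deligne--Langlands conjecture for Hecke algebras}, Invent. Math. \textbf{87} (1987), 153--215.

\bibitem[Kem78]{Kem}
G.~Kempf, \emph{The Grothendieck--Cousin complex of an induced representation}, Adv. Math. \textbf{29} (1978), 310--396.

\bibitem[Lur17]{Lur}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[MR18]{MR}
C.~Mautner and S.~Riche, \emph{Exotic tilting sheaves, parity sheaves on affine Grassmannians, and the Mirkovi\'c--Vilonen conjecture}, J. Eur. Math. Soc. \textbf{20} (2018), arXiv:1501.07369.

\bibitem[PS20]{PS}
C.~P\'epin and T.~Schmidt, \emph{Generic and mod $p$ Kazhdan--Lusztig theory for $\mathrm{GL}_2$}, arXiv:2007.01364.

\bibitem[Vig16]{Vig}
M.-F. Vign\'eras, \emph{The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group I}, Compos. Math. \textbf{152} (2016), 693--753.

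\bibitem[Zhu20]{Zhu}
X.~Zhu, \emph{A note on integral Satake isomorphisms}, preprint (2020).
\end{thebibliography}
\end{document}
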